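\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\mm}{{\diamond}}
\newcommand{\bwt}{\mathrm{BWT}}
\newcommand{\runs}{\mathit{runs}}
\newcommand{\wins}{w^{\mathrm{ins}}}
\newcommand{\wdel}{w^{\mathrm{del}}}
\newcommand{\wsub}{w^{\mathrm{sub}}}

\title{A short proof of the bit catastrophes\\ for the Burrows-Wheeler Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compressor suffers a bit catastrophe if editing one character of its input can
greatly enlarge its output. For the Burrows-Wheeler Transform (BWT), the size of
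the output is measured by the number $r$ of equal-letter runs. Giuliani, Inenaga,
Lipt\'ak, Romana, Sciortino, and Urbina [Theory Comput.\ Syst.\ 2025] showed that
one insertion, deletion, or substitution in a binary word of length $n$ can raise
$r$ from $2$ to $\Theta(\log n)$, and that it can add $\Theta(\sqrt n)$ to $r$.

We give a short, self-contained proof of both results and of their counterparts
for the BWT with an end-of-string symbol. On suitable words, an edit only changes
the rank of an end marker in the alphabet. One calculation for each family of
words therefore covers all three edit operations and both variants of the
transform.
\end{abstract}

\section{Introduction}

The Burrows-Wheeler Transform (BWT)~\cite{BW} sorts the letters of a word according
to the text that follows them. It was designed for data compression, and it has
become the basis of text indexes such as the FM-index~\cite{FM} and the
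$r$-index~\cite{GNP}. The space taken by the latter is governed by the number $r(w)$
of equal-letter runs in $\bwt(w)$, which is also a standard measure of
repetitiveness~\cite{Nav}. The transform is often applied after appending a symbol
$\$$ smaller than all letters. We write $r_\$(w)=r(w\$)$ for this variant.

Lagarde and Perifel~\cite{LP} proved that one extra bit can ruin the performance of
LZ78. Akagi et al.~\cite{AFI} studied the effect of a single edit on many
compressors, and showed that the number of BWT runs grows by a factor of at most
$O(\log r\log n)$, where $n$ is the length of the word. An insertion causing a
logarithmic increase was found in~\cite{G21}. Giuliani et al.~\cite{G25} extended
this to deletions and substitutions, and gave a much larger additive increase. We
prove their main results in the following form.

\begin{theorem}\label{thm:main}
For a binary word $w$ of length $n$ ending in $\tb$, let $\wins$, $\wdel$, and $\wsub$
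result from appending a $\tb$, deleting the last letter, and replacing the last
letter by $\ta$, respectively. Let $w'$ stand for any of these three words.
\begin{enumerate}
\item[(i)] There is an infinite family of binary words $w$ with $r(w)=2$ and
$r(w')=\Theta(\log n)$.
\item[(ii)] There is an infinite family of binary words $w$ with
$r(w)=\Theta(\sqrt n)$ and $r(w')-r(w)=\Theta(\sqrt n)$.
\item[(iii)] On the same families, both statements hold for $r_\$$, with
$r_\$(w)=O(1)$ in place of $r(w)=2$.
\item[(iv)] There are infinite families of binary words $v$ with
$r_\$(v)/r(v)=\Theta(\log|v|)$, and with $r_\$(v)-r(v)=\Theta(\sqrt{|v|})$,
respectively.
\end{enumerate}
\end{theorem}

In~\cite{G25}, the multiplicative half of (iii) is stated only for appending a
letter. The proofs there determine entire transforms. For (i), insertion is taken
from~\cite{G21}, deletion requires seven lemmas on the rotations of a shortened
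Fibonacci word, and substitution a further lemma on Lyndon words. For (ii) and the
additive half of (iii), eight lemmas describe the sorted rotations of one word, and
seven more follow them through the edits. Bannai, I, and Nakashima~\cite{BIN} later
gave a shorter proof of the insertion case of (i). They add a new largest letter to
the least rotation of a Fibonacci word, prove a formula for the transform by
induction along the morphism $\ta\mapsto\ta\ta\tb$, $\tb\mapsto\ta\tb$, and then turn
the new letter into a $\tb$. Their argument is the closest predecessor of our
Section~\ref{sec:log}. It does not treat the other edits, $r_\$$, or the additive
bound.

Our proof uses an end marker that may rank below, between, or above the two letters.
Up to a constant number of runs, the unedited word behaves like a word with the
middle marker, and each edited word like the same word with an extreme marker
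(Lemma~\ref{lem:imitate}). For Fibonacci words, all three markers are then handled
by one identity (Lemma~\ref{lem:psi}), with no need for palindromes, Lyndon words,
or Fibonacci numbers. For the additive bound, the marker matters in only one part of
the transform, so we never compute the rest. No outside result is used.

Several ingredients come from earlier work. Up to rotation, our first family and its
three edits are those of~\cite{G21,G25}. Our second family is a small modification
of the one in~\cite{G25}, and the reason why its runs multiply is the one pointed
out there. Auxiliary extreme letters appear in both~\cite{G25} and~\cite{BIN}.
Lemma~\ref{lem:psi} is an elementary fact about the episturmian morphisms
of~\cite{DJP}, of a kind familiar from work on morphisms and the BWT~\cite{FRSU,FZ},
and we claim no novelty for it. What we contribute is the common reduction to three
markers and the two short calculations it permits. The lemmas of~\cite{G25} also
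give exact run counts. We determine the effect of an edit up to an additive
constant, which is all that Theorem~\ref{thm:main} requires.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words}

A \emph{binary} word is a word over $\ta<\tb$. Words, finite or infinite, are
compared at the first position where they differ. We write $v^\omega$ for the
infinite word $vvv\cdots$, and we use $c^+$ and $c^*$ as in regular expressions. The
words $uv$ and $vu$ are \emph{rotations} of each other. A \emph{run} is a maximal
block of equal letters, and $\runs(v)$ is the number of runs of $v$. We write
$A\approx B$ if $|A-B|$ is bounded by an absolute constant.

Inserting a letter into a word adds zero, one, or two runs. This gives the
following.

\begin{observation}\label{obs:delete}
If $u$ results from deleting $d$ letters of $v$, then
$\runs(u)\le\runs(v)\le\runs(u)+2d$.
\end{observation}

\subsection{The Burrows-Wheeler Transform}

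The word $\bwt(w)$ consists of the last letters of the sorted rotations of $w$, and
$r(w)=\runs(\bwt(w))$. If $w=ucv$ with $c$ a letter, the \emph{context} of this
occurrence of $c$ is $(vuc)^\omega$, the infinite word obtained by reading $w$
cyclically from the next position on. Thus $\bwt(w)$ lists the letters of $w$ in
increasing order of their contexts. Equal contexts belong to equal letters, so ties
do not matter. All rotations of a word have the same transform.

\subsection{End markers}

We extend the binary alphabet by three \emph{markers} $\$$, $\mm$, and $\#$, with
\[
\$<\ta<\mm<\tb<\#.
\]
Let $x$ be a binary word whose last three letters form the word $p$. A
\emph{continuation} of $x$ is a nonempty word $t$ such that $pt$ is a suffix of $x$.
A nonempty word $y$ \emph{imitates} the marker $\mu$ after $x$ if, for every
continuation $t$, the word $(yx)^\omega$ differs from $t$ at some position, and
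\[
(yx)^\omega<t\iff\mu<t.
\]

\begin{lemma}\label{lem:imitate}
If $y$ imitates $\mu$ after $x$, then $|r(xy)-r(x\mu)|\le 2|y|+6$.
\end{lemma}

\begin{proof}
Consider the letters of $x$ other than the last three. Each is followed in $x$ by a
suffix $s$ that ends in $p$. Its context is $s(yx)^\omega$ in $xy$, and
$s(\mu x)^\omega$ in $x\mu$. Take two such suffixes with $|s|<|s'|$. If $s$ is not a
prefix of $s'$, then in both words the comparison of the two contexts is decided
inside $s$. Otherwise $s'=st$ for a continuation $t$. We then compare $(yx)^\omega$
with $t$ in one word and $\mu$ with $t$ in the other, with the same outcome.

So these letters appear in the same order in both transforms. Hence one and the same
word results from deleting $|y|+3$ letters of $\bwt(xy)$ and from deleting $4$
letters of $\bwt(x\mu)$. Now apply Observation~\ref{obs:delete}.
\end{proof}

We call $x$ \emph{admissible} if it begins with $\ta$ and each of its continuations
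begins with $\ta\tb$ or $\tb\ta$.

\begin{corollary}\label{cor:edits}
If $x$ is admissible and $w=\ta x\tb$, then $r(\wdel)\approx r(\wsub)\approx r(x\$)$
and $r(\wins)\approx r(x\#)$.
\end{corollary}

\begin{proof}
The words $\wdel$, $\wsub$, $\wins$ are rotations of $xy$ for $y=\ta$, $\ta\ta$,
$\tb\tb\ta$, respectively. In the first two cases $yx$ begins with $\ta\ta$, which is
below every continuation, so $y$ imitates $\$$. In the third it begins with
$\tb\tb$, which is above every continuation, so $y$ imitates $\#$.
\end{proof}

The unedited word $\ta x\tb$ is a rotation of $x\tb\ta$. We therefore look for
admissible words $x$ for which $r(x\$)$ and $r(x\#)$ are much larger than
$r(x\tb\ta)$.

\section{Multiplying $r$ by $\Theta(\log n)$}\label{sec:log}

For a letter $c$, let $\psi_c$ be the morphism that inserts a $c$ in front of every
other letter: $\psi_c(c)=c$, and $\psi_c(d)=cd$ for $d\neq c$. Markers count as
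letters here.

\begin{lemma}\label{lem:psi}
If a nonempty word $v$ has $i$ occurrences of letters smaller than $c$ and $j$
occurrences of letters larger than $c$, then $\bwt(\psi_c(v))=c^i\,\bwt(v)\,c^j$.
\end{lemma}

\begin{proof}
For every infinite word $z$, the image $\psi_c(z)$ begins with $c$. Hence
$\psi_c(dz)$ begins with $cd$ for every letter $d$, including $d=c$. It follows that
$\psi_c$ preserves the order of infinite words.

A letter of $v$ with context $z$ has context $\psi_c(z)$ in $\psi_c(v)$. So the
original letters keep their order, and all their contexts begin with $c$. A $c$
inserted in front of $d\ne c$ has a context beginning with $d$. It comes before all
original letters if $d<c$, and after them if $d>c$.
\end{proof}

Let $\varphi$ be $\psi_\tb$ followed by $\psi_\ta$. Then $\varphi(\ta)=\ta\tb\ta$,
$\varphi(\tb)=\ta\tb$, and
\[
\varphi(\tau)=\ta\tb\ta\,\tau\qquad\text{for each }\tau\in\{\tb\ta,\mm,\$,\#\}.
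\]
Let $x_0$ be the empty word and $x_{k+1}=\varphi(x_k)\,\ta\tb\ta$. Then
$x_k\tau=\varphi^k(\tau)$ for all four choices of $\tau$. (The word $x_k\tb\ta$ is a
rotation of the Fibonacci word $\varphi^k(\ta\tb)$, so the first claim below is a
special case of~\cite{MRS}.)

\begin{proposition}\label{prop:fib}
For $k\ge1$ we have $r(x_k\tb\ta)=2$, $r(x_k\mm)=3$, and
$r(x_k\$)\approx r(x_k\#)\approx 2k$.
\end{proposition}

\begin{proof}
Let $u$ be any binary word and $L=\bwt(u\tau)$. By Lemma~\ref{lem:psi}, applying
$\psi_\tb$ and then $\psi_\ta$ to $u\tau$ changes the transform as shown in the two
middle columns below. Starting from $\bwt(\tau)=\tau$ and repeating this $k$ times
gives the last column.
\[
\begin{array}{cccc}
\toprule
\tau & \text{after }\psi_\tb & \text{after }\psi_\ta & \bwt(x_k\tau)\\
\midrule
\tb\ta & \tb^+L     & \tb^+L\,\ta^+      & \tb^+\ta^+\\
\mm    & \tb^+L     & \tb^+L\,\ta^+      & \tb^+\mm\,\ta^+\\
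\$     & \tb^+L     & \ta\tb^+L\,\ta^+   & (\ta\tb^+)^k\,\$\,\ta^+\\
\#     & \tb^*L\,\tb & \tb^*L\,\tb\ta^+  & \tb^*\#\,(\tb\ta^+)^k\\
\bottomrule
\end{array}
\]
The numbers of runs can be read off the last column.
\end{proof}

For example, $x_2=\mathtt{abaababaaba}$, and the markers $\mm$, $\$$, $\#$ give the
transforms $\mathtt{bbbb}\mm\mathtt{aaaaaaa}$, $\mathtt{abbbab}\$\mathtt{aaaaa}$, and
$\mathtt{bb}\#\mathtt{baabaaaaa}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $k\ge1$, the word $x_k$ is a product of blocks $\ta\tb\ta$ and $\ta\tb$, the last
of which is $\ta\tb\ta$. Any such word $x$ is admissible. Indeed, it begins with
$\ta$ and contains neither $\ta\ta\ta$ nor $\tb\tb$, so no continuation begins with
$\ta\ta$ or $\tb\tb$. Nor is a continuation $t$ a single letter, since $x$ would then
end in $\tb\ta t\neq\ta\tb\ta$.

Let $w=\ta x_k\tb$. Its length $n=|\varphi^k(\tb\ta)|$ lies between $2\cdot2^k$ and
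$2\cdot3^k$, so $k=\Theta(\log n)$. Proposition~\ref{prop:fib} and
Corollary~\ref{cor:edits} give $r(w)=2$ and $r(w')\approx2k$.
\end{proof}

\section{Adding $\Theta(\sqrt n)$ to $r$}\label{sec:sqrt}

For $k\ge4$, let
\[
z_k=\ta^k\Bigl(\prod_{i=2}^{k-1}\tb^i\ta\ta\;\tb^i\ta\tb\ta^i\Bigr)\tb^k\ta .
\]
This word has length $\Theta(k^2)$ and $O(k)$ runs. Apart from the final run $\tb^k$,
it has exactly two runs $\tb^i$ for each $2\le i<k$, and all other runs of $\tb$'s
have length one. After the $\ta$ that follows it, one of the two runs $\tb^i$
continues with $\ta\tb^i\ta$ and the other with $\tb\ta^i\tb$. These words are ordered
as follows:
\begin{equation}\label{eq:chain}
\ta\tb^2\ta<\ta\tb^3\ta<\dots<\ta\tb^{k-1}\ta
\;<\;
\tb\ta^{k-1}\tb<\dots<\tb\ta^3\tb<\tb\ta^2\tb .
\end{equation}
The markers $\$$, $\mm$, and $\#$ fall before this chain, at its center, and after
it, respectively.

\begin{proposition}\label{prop:sqrt}
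We have $r(z_k\mm)=\Theta(k)$ and $r(z_k\$)\approx r(z_k\#)\approx r(z_k\mm)+2k$.
\end{proposition}

\begin{proof}
Let $\mu$ be a marker. Delete from $\bwt(z_k\mu)$ the three letters whose contexts
begin with $\mu$, $\ta\mu$, and $\tb\ta\mu$. We split the others into two parts.

\emph{Contexts not beginning with $\tb\tb$.} These begin with $\ta$ or $\tb\ta$, so
they come first. Each has the form $s\mu\cdots$, where $s$ is a suffix of $z_k$
containing $\tb^k$. As $\tb^k$ occurs only once in $z_k$, no such $s$ is a prefix of
a longer suffix. Any two of these contexts thus differ before either reaches $\mu$,
and the number $c_k$ of runs in this part does not depend on $\mu$.

\emph{Contexts beginning with $\tb\tb$.} These form consecutive ranges
$j=2,\dots,k$, where the contexts in range $j$ begin with $\tb^j\ta$. Range $j$ has
one letter for every run of at least $j$ $\tb$'s. This letter is $\ta$ if the run has
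length exactly $j$, and $\tb$ otherwise. So range $k$ is a single $\ta$. For $j<k$,
the runs other than $\tb^k$ are sorted by the words of~\eqref{eq:chain} with
$i\ge j$, and they give $\ta\tb^{2m}\ta$, where $m=k-1-j$. The run $\tb^k$ adds a
$\tb$ in the place where $\mu$ falls. Hence range $j$ is
\[
\tb\,\ta\tb^{2m}\ta\quad\text{for }\$,\qquad
\ta\tb^{2m+1}\ta\quad\text{for }\mm,\qquad
\ta\tb^{2m}\ta\,\tb\quad\text{for }\#.
\]
For $\mm$, these words have three runs each, and consecutive ones share a run. For
$\$$ and $\#$, they have four runs each (unless $m=0$), and they share none. By
Observation~\ref{obs:delete},
\[
r(z_k\mm)\approx c_k+2k,\qquad r(z_k\$)\approx r(z_k\#)\approx c_k+4k.
\]

It remains to see that $r(z_k\mm)=O(k)$. This is an instance of a bound
in~\cite{MRRSV}, but the direct argument is short. Delete from $\bwt(z_k\mm)$ every
letter that differs from the first letter of its context. Each deleted letter ends a
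run of $z_k\mm$, so there are $O(k)$ of them. The remaining letters are in sorted
order and form at most three runs. Observation~\ref{obs:delete} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The word $z_k$ begins with $\ta$ and ends in $\tb\tb\ta$, so each of its
continuations begins with a word of~\eqref{eq:chain}. Hence $z_k$ is admissible.
Moreover, $\tb\ta z_k$ begins with $\tb\ta^{k+1}$, which falls at the center
of~\eqref{eq:chain}. So $\tb\ta$ imitates $\mm$ after $z_k$.

Let $w=\ta z_k\tb$, so that $k=\Theta(\sqrt n)$. By Lemma~\ref{lem:imitate} and
Proposition~\ref{prop:sqrt}, $r(w)=r(z_k\tb\ta)\approx r(z_k\mm)=\Theta(k)$. By
Corollary~\ref{cor:edits} and the same proposition, $r(w')-r(w)\approx2k$.
\end{proof}

\section{Bit catastrophes with an end-of-string symbol}\label{sec:dollar}

No further transform has to be computed, because the word $y$ in
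Lemma~\ref{lem:imitate} may contain $\$$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and (iv)]
Let $x$ be $x_k$ or $z_k$, let $w=\ta x\tb$, and let $v=\tb\ta x$. Each word in the
first row below is a rotation of $xy$, for the word $y$ in the second row.
\[
\begin{array}{lccccc}
\toprule
\text{word} & w\$ & \wins\$ & \wdel\$ & \wsub\$ & v\$\\
\midrule
y & \tb\$\ta & \tb\tb\$\ta & \$\ta & \ta\$\ta & \$\tb\ta\\
\text{marker imitated} & \mm & \# & \$ & \$ & \$\\
\bottomrule
\end{array}
\]
The last row holds because $x$ is admissible and
$\$<\ta\$<\ta\tb<\tb\$<\tb\ta<\tb\tb$. In both families we have seen that
$r(w)\approx r(x\mm)$. Lemma~\ref{lem:imitate} and Corollary~\ref{cor:edits} now
give
\[
r_\$(w)\approx r(w),\qquad r_\$(w')\approx r(w'),\qquad r_\$(v)\approx r(\wdel).
\]
The first two relations turn (i) and (ii) into (iii). Since $v$ is a rotation of
$w$, we have $r(v)=r(w)$, and the third relation turns (i) and (ii) into (iv).
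\end{proof}

\section{Conclusion}

Both bit catastrophes of~\cite{G25} come from moving an end marker from the middle
of the alphabet to one of its ends. The same effect accounts for the gap between $r$
and $r_\$$.

The two constructions can also be combined. It is asked in~\cite{G25} whether one
edit can add $\omega(r)$ runs in a family on which $r$ is unbounded. The answer is
yes. Let $x=\varphi^{k^2}(z_k)\,x_{k^2}$, so that $x\tau=\varphi^{k^2}(z_k\tau)$, and
let $w=\ta x\tb$. The table in the proof of Proposition~\ref{prop:fib} shows that
$r(w)\approx r(z_k\tb\ta)=\Theta(k)$, while $r(x\$)$ and $r(x\#)$ are at least $2k^2$.
As a product of blocks $\ta\tb\ta$ and $\ta\tb$ whose last block is $\ta\tb\ta$, the
word $x$ is admissible. By Corollary~\ref{cor:edits}, each of the three edits
produces $\Omega(r(w)^2)$ runs. This does not settle the stronger question
of~\cite{G25}, whether an edit can multiply an unbounded $r$ by $\Omega(\log n)$.

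\end{document}
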